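\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Iax}{I_{\mathrm{ax}}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{step}{Step}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{Minimizing solitonic vortices for the Gross-Pitaevskii equation in a three-dimensional harmonic waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gross-Pitaevskii equation in $\R^3$, with a harmonic trap in two directions and a non-vanishing condition along the third one. In the Thomas-Fermi regime, we prove that the energy has minimizers at every fixed momentum outside a small neighbourhood of zero. They are travelling waves which carry a vortex, break the axial symmetry of the trap, and form a stable set. In the limit, their vortex line solves a weighted isoperimetric problem in the cross-section. The proof transfers the slicing and mirroring argument of de Laire, Gravejat and Smets from a periodic variable to the angle around the axis of the trap.
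\end{abstract}

\section{Introduction}

This paper deals with travelling waves for the Gross-Pitaevskii equation
\begin{equation}
\label{eq:gp}
i \partial_t \Psi + \Delta \Psi + \frac{1}{\eps^2} \big( 1 - |y|^2 - |\Psi|^2 \big) \Psi = 0, \qquad (x, y) \in \R \times \R^2.
\end{equation}
It describes a cigar-shaped Bose-Einstein condensate, which is trapped in the transverse variable $y$ and free along the $x$ axis. The number $\eps$ is half the ratio of the trapping energy to the chemical potential. Small values of $\eps$ correspond to the Thomas-Fermi regime.

For $0 < \eps < 1/2$, the condensate at rest is given by the ground state $\eta = \eta(y)$, the unique positive solution in $H^1(\R^2)$ to
\begin{equation}
\label{eq:eta}
\eps^2 \Delta \eta + \big( 1 - |y|^2 - \eta^2 \big) \eta = 0.
\end{equation}
As $\eps \to 0$, its density $\rho := \eta^2$ tends to $(1 - |y|^2)_+$, so that the cross-section of the condensate is essentially the unit disc $B$. In this regime, the long-lived solitary waves seen in experiments are neither dark solitons nor vortex rings. They consist of one vortex line, which crosses the cloud and moves along it. These \emph{solitonic vortices} were found numerically in~\cite{BraRei, KomPap}, and identified experimentally in~\cite{Donadello, Ku}. Rigorous constructions replace the trap by Neumann or periodic conditions, and the case of a harmonic trap is left open in~\cite{AfGrSa, GraPar}. Our aim is to settle it in the Thomas-Fermi regime.

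We introduce the probability measure $d\nu := \rho \, dy/M$, where $M := \int_{\R^2} \rho$. As in~\cite{LasMir}, we write $\Psi = \eta u$. The energy relative to the ground state, divided by $M$, is then
$$
E(u) := \int_\R \int_{\R^2} \Big( \frac{1}{2} |\nabla u|^2 + \frac{\rho}{4 \eps^2} \big( 1 - |u|^2 \big)^2 \Big) \, d\nu \, dx.
$$
Let $H(s, t)$ be the Sobolev space $H^1$ on the slab $(s, t) \times \R^2$ for the measure $dx \, d\nu$. The energy space $X$ consists of the functions with finite energy which belong to $H(s, t)$ for all real numbers $s < t$. We endow it with the distance
$$
d(u, v) := \| \nabla u - \nabla v \| + \big\| \eta (|u|^2 - |v|^2) \big\| + \| 1_{|x| < 1} (u - v) \|,
$$
where $\| \cdot \|$ is the norm of $L^2(dx \, d\nu)$. The momentum is modelled on the untwisted momentum of~\cite{BeGrSaSm, dLGS1}. We set $\widehat{u}(x) := \int u(x, \cdot) \, d\nu$ and, when $\widehat{u}(s) \widehat{u}(t) \neq 0$,
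$$
[P]_{s, t}(u) := \frac{1}{2} \int_s^t \int_{\R^2} \langle i \partial_x u, u \rangle \, d\nu \, dx + \frac{1}{2} \big( \arg \widehat{u}(t) - \arg \widehat{u}(s) \big) \quad \text{modulo } \pi.
$$
For $u \in X$, the limit $[P](u) := \lim_{R \to \infty} [P]_{- R, R}(u)$ exists in $\R/\pi \Z$ (see Lemma~\ref{lem:slab}). Given $p \in \R$, with class $[p]$, we consider the problem
$$
I(p) = I_\eps(p) := \inf \big\{ E(u) : u \in X \text{ with } [P](u) = [p] \big\},
$$
and we denote by $\cM_\eps(p)$ the set of its minimizers. We call a function axisymmetric when it only depends on $x$ and $|y|$.

\begin{thm}
\label{thm:exist}
Let $0 < p_* < \pi/2$. There exists $\eps_* > 0$ such that the following holds for all $0 < \eps < \eps_*$ and $p_* \leq p \leq \pi - p_*$.

\smallskip\noindent
(i) The set $\cM_\eps(p)$ is not empty. If $E(u_n) \to I(p)$ and $[P](u_n) \to [p]$, then, up to a subsequence and to translations in $x$, the functions $u_n$ converge in $(X, d)$ to an element of $\cM_\eps(p)$.

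\smallskip\noindent
(ii) Every $U \in \cM_\eps(p)$ is smooth, and there is a speed $c \in \R$ for which $\psi := \eta U$ solves
\begin{equation}
\label{eq:tw}
i c \partial_x \psi + \Delta \psi + \frac{1}{\eps^2} \big( 1 - |y|^2 - |\psi|^2 \big) \psi = 0.
\end{equation}
In other words, $\psi(x + c t, y)$ is a solution to~\eqref{eq:gp}.

\smallskip\noindent
(iii) No function $U \in \cM_\eps(p)$ is axisymmetric, and each of them vanishes somewhere in $\R \times B$.
\end{thm}

By the argument of Cazenave and Lions~\cite{CazLio}, the set of minimizers is orbitally stable in the following sense.

\begin{cor}
\label{cor:stab}
Under the assumptions of Theorem~\ref{thm:exist}, let $U \in \cM_\eps(p)$ and $\delta > 0$. There exists $\gamma > 0$ with the following property. If $\Psi = \eta u$ is a solution to~\eqref{eq:gp}, with $u(t) \in X$, along which $E$ and $[P]$ are conserved, and if $d(u(0), U) \leq \gamma$, then at any time $t$ a translate of $u(t)$ in $x$ lies within distance $\delta$ of $\cM_\eps(p)$.
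\end{cor}

Our second theorem locates the vortex and gives the dispersion relation. Set $m_0(y) := \frac{2}{\pi} (1 - |y|^2)_+$, $d\nu_0 := m_0 \, dy$ and $\Per(\Omega) := \int_B m_0 |\nabla 1_\Omega|$. For $0 \leq p \leq \pi$, we define the isoperimetric profile
$$
J(p) := \inf \big\{ \pi \Per(\Omega) : \Omega \subset B \text{ with } \pi \nu_0(\Omega) = p \big\}.
$$
The projection of the vortex lines of $u$ onto the cross-section is encoded in the integrated vorticity
$$
\omega(u)(y) := \int_\R \langle i \partial_x u, \nabla_y u \rangle \, dx.
$$

\begin{thm}
\label{thm:limit}
Let $0 < p < \pi$, and let $U_\eps \in \cM_\eps(p)$ have speed $c_\eps$.

\smallskip\noindent
(i) The function $J$ is concave, and $I_\eps(p)/|\log \eps| \to J(p)$ as $\eps \to 0$. The limit points of $c_\eps/|\log \eps|$ lie between the right and left derivatives of $J$ at $p$. They are non-zero when $p \neq \pi/2$.

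\smallskip\noindent
(ii) Any sequence $\eps \to 0$ has a subsequence along which $\omega(U_\eps) \to \pi \nabla 1_\Omega$ in the sense of distributions on $B$, where $\Omega$ is a minimizer for $J(p)$. For $p = \pi/2$, we have $J(p) = 8/3$ and $\Omega$ is a half-disc, so that the vortex projects onto a diameter.
\end{thm}

Without a trap, travelling waves were obtained by constrained minimization in~\cite{BeOrSm, BeGrSa, ChiMar}. They exist at every subsonic speed, by~\cite{Maris} in dimension at least three and by~\cite{GLQW} in the plane. Solitonic vortices have been studied in two-dimensional strips with Neumann conditions. Stationary ones were built in~\cite{AftSan, AfGrSa}, and travelling ones in~\cite{GraPar}, by bifurcation from the dark solitons near critical widths. To our knowledge, Theorem~\ref{thm:exist} gives the first construction of solitonic vortices for~\eqref{eq:gp}.

The work closest to ours is that of de Laire, Gravejat and Smets~\cite{dLGS2}, who solved the minimization problem on $\R \times \T$ (see also~\cite{dLGS1}, and~\cite{MarMur} for general nonlinearities). There, as here, one cannot dilate the transverse variable to obtain strict sub-additivity. They prove instead that the minimizing energy is concave, by cutting the torus into dyadic pieces and mirroring each piece. Our main step applies this idea to the angle around the $x$ axis. Axisymmetric functions then take the place of one-dimensional ones. In~\cite{dLGS2}, the one-dimensional minimizing energy is explicit and concave. We have no such information on the axisymmetric one. We show instead that it is too large to matter, except at small momenta, which we handle by a truncation.

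Several other ingredients have known origins. Reflections across a hyperplane which bisects a constraint were used by Lopes~\cite{Lopes}. The link between minimizing travelling waves and isoperimetric problems is due to B\'ethuel, Orlandi and Smets~\cite{BeOrSm}. Our lower bound is a variant of the Jacobian estimate of~\cite{JerSon}. It rests on the vortex balls of~\cite{Jerrard, Sandier}, and it treats the region of low density in the spirit of~\cite{AfJeRo}. A straight vortex, which we use as a competitor, is the ansatz of~\cite{Ku}. Symmetry breaking for a related weighted isoperimetric problem was proved in~\cite{GolRoy}.

We do not address uniqueness, momenta which tend to $[0]$ quickly with $\eps$, or values of $\eps$ of order one. Nor do we study the Cauchy problem for~\eqref{eq:gp}, which is why the conservation laws are an assumption in Corollary~\ref{cor:stab}.

Section~\ref{sec:sketch} states the intermediate results and derives the theorems from them. The remaining proofs occupy Sections~\ref{sec:energy} and~\ref{sec:compact}, and two appendices.

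\medskip
{\it Notations:} We write $\langle z, z' \rangle = \mathrm{Re}(z \overline{z'})$ and $L := |\log \eps|$. The distance from $p$ to $\pi \Z$ is $|[p]|$, and functions of $p \in [0, \pi]$ are extended by $\pi$-periodicity. We denote by $E_{s, t}$ the energy in the slab $s < x < t$, and by $B_r$ the disc of radius $r$ centred at the origin. Constants $C$ are universal, while constants $K$ may depend on $\eps$. Unless otherwise stated, $o(1)$ refers to the limit $\eps \to 0$, and is uniform in all the other variables.

\section{Sketch of the proofs of Theorems~\ref{thm:exist} and~\ref{thm:limit}}
\label{sec:sketch}

In Subsection~\ref{sub:energy}, we prove that the minimizing energy is strictly sub-additive. Compactness follows in Subsection~\ref{sub:cc}, and the limit $\eps \to 0$ is described in Subsection~\ref{sub:limit}.

\subsection{Concavity and sub-additivity of the minimizing energy}
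\label{sub:energy}

We denote by $\Iax(p)$ the infimum of the energy over the axisymmetric functions of $X$ with momentum $[p]$. When $u$ is Lipschitz and equal to $1$ outside a compact set, $[P](u)$ is the class of the real number
\begin{equation}
\label{eq:q}
P(u) := \int_{\R^2} q \, d\nu, \quad \text{where} \quad q(y) := \frac{1}{2} \int_\R \langle i \partial_x u, u \rangle(x, y) \, dx.
\end{equation}
The next lemma allows us to work in the set $\cD := 1 + C_c^\infty(\R^3)$.

\begin{lem}
\label{lem:dense}
Let $u \in X$ and $p \in \R$ be such that $[P](u) = [p]$. There exist functions $u_n \in \cD$ with $P(u_n) = p$, $E(u_n) \to E(u)$ and $\| \nabla u_n - \nabla u \| \to 0$. They can be chosen axisymmetric when $u$ is. If $\eta u$ is a smooth solution to~\eqref{eq:tw} without zeros in $\R \times B$, and if $r < 1$, they can be chosen without zeros in $\R \times \overline{B_r}$.
\end{lem}

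\begin{lem}
\label{lem:basic}
The functions $I$ and $\Iax$ are even, $\pi$-periodic, sub-additive and Lipschitz continuous, and they vanish at $0$.
\end{lem}

The central result of this subsection holds for every $0 < \eps < 1/2$.

\begin{prop}
\label{prop:concave}
The function $I$ is concave on every interval on which $I < \Iax$.
\end{prop}

To prove it, we identify $\R^2$ with the complex plane. Given $u \in \cD$ and an angle $\theta$, we introduce the axisymmetric function $u^\theta(x, y) := u(x, |y| e^{i \theta})$, and its momentum $g(\theta) := P(u^\theta)$. Since $\rho$ is radial, we have
\begin{equation}
\label{eq:slices}
P(u) = \frac{1}{2 \pi} \int_0^{2 \pi} g, \quad \text{and} \quad E(u) \geq \frac{1}{2 \pi} \int_0^{2 \pi} E(u^\theta) \, d\theta \geq \frac{1}{2 \pi} \int_0^{2 \pi} \Iax(g(\theta)) \, d\theta.
\end{equation}
The energy controls the oscillations of $g$, although the cross-section is unbounded.

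\begin{lem}
\label{lem:osc}
For $u \in \cD$ and $t > 0$, we have $\int_0^{2 \pi} |g(\theta + t) - g(\theta)| \, d\theta \leq K t^{1/2} E(u)$.
\end{lem}

For $j \geq 0$, let $h_j := 2^{1 - j} \pi$, and let $g_j(\theta)$ be the mean value of $g$ on $[\theta, \theta + h_j]$. When $j \geq 1$, we restrict $u$ to the wedge $\theta \leq \arg y \leq \theta + h_j$, and we extend it to $\R^3$ by successive reflections across the faces. The number $2^j$ of wedges is even, so that this defines a Lipschitz function. Its momentum is $g_j(\theta)$, and its energy is $2^j$ times the energy of $u$ in the wedge. Summing over $2^j$ adjacent wedges, we obtain
\begin{equation}
\label{eq:mirror}
E(u) \geq 2^{- j} \sum_{m = 0}^{2^j - 1} I \big( g_j(\theta + m h_j) \big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
Suppose that $I < \Iax$ on $[p_1, p_2]$, and that $I$ lies strictly below its chord at some point of this interval. Subtract the chord from $I$, and add $\gamma (s - p_1)(p_2 - s)$. For $\gamma > 0$ small, the resulting function of $s$ attains its minimum at an interior point $p$. Hence there is $\delta_1 > 0$ such that
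\begin{equation}
\label{eq:convex}
\frac{1}{2} \big( I(p + \delta) + I(p - \delta) \big) \geq I(p) + \gamma \delta^2, \quad \text{for } |\delta| \leq \delta_1.
\end{equation}
Take $u_n \in \cD$ with $P(u_n) = p$ and $E(u_n) \to I(p)$. Let $g^n$ and $g_j^n$ be the corresponding functions of $\theta$.

We claim that, for each $j$, the functions $g_j^n$ tend uniformly to $p$. This is true for $j = 0$, since $g_0^n = p$. Assume that it holds for $j - 1$, but not for $j$. The function $g_j^n$ is continuous, with mean value $p$. By the intermediate value theorem, there exist a fixed number $0 < |\delta| \leq \delta_1$ and angles $\theta_n$ such that $g_j^n(\theta_n) = p + \delta$ along a subsequence. The identity $g_j^n(\theta) + g_j^n(\theta + h_j) = 2 g_{j - 1}^n(\theta)$ then gives
$$
g_j^n(\theta_n + m h_j) \to p + (- 1)^m \delta.
$$
Passing to the limit in~\eqref{eq:mirror}, we contradict~\eqref{eq:convex}. The claim is proved.

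By Lemma~\ref{lem:osc}, we have $\| g^n - g_j^n \|_{L^1} \leq K 2^{- j/2} E(u_n)$. Therefore $g^n \to p$ in $L^1(0, 2 \pi)$. Since $\Iax$ is Lipschitz, \eqref{eq:slices} yields $I(p) \geq \Iax(p)$, which is a contradiction.
\end{proof}

We now compare $I$ and $\Iax$ for small $\eps$. Let $J_1(p)$ be the value of $\pi \Per(\Omega)$ for the set $\Omega = \{ y_1 > t \}$ with $\pi \nu_0(\Omega) = p$. It is given by
\begin{equation}
\label{eq:chord}
J_1(p) = \frac{8}{3} (1 - t^2)^{3/2}, \quad \text{where} \quad p = \frac{8}{3} \int_t^1 (1 - s^2)^{3/2} \, ds.
\end{equation}

\begin{lem}
\label{lem:upper}
We have $I_\eps(p) \leq L (J_1(p) + o(1))$. Moreover, $\limsup_{\eps \to 0} I_\eps(p)/L \leq J(p)$ for any $p$.
\end{lem}

Lower bounds come from the function $q$ in~\eqref{eq:q}. On most lines parallel to the axis, it is close to $\pi \Z$, and each of its jumps has a logarithmic cost. For an integer-valued function $k$ on $B$, we set
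$$
F(k) := \pi \int_B m_0 |\nabla k|.
$$

\begin{prop}
\label{prop:lower}
Let $\eps$ be small, and set $\ell := L^{- 2}$ and $\lambda := 1 - 3 \ell$. Given $u \in \cD$ with $E(u) \leq L^2$, there exists a bounded function $k \in BV(B, \Z)$ such that
\begin{equation}
\label{eq:low1}
F(k) \leq (1 + o(1)) \frac{E(u)}{L},
\end{equation}
and
\begin{equation}
\label{eq:low2}
\Big| P(u) - \pi \int k \, d\nu_0 \Big| + \int \big| q(\lambda y) - \pi k(y) \big| \, d\nu_0(y) \leq C \frac{E(u)}{L^2}.
\end{equation}
If $u$ is axisymmetric, then $k$ is radial. If $u$ has no zero in $\R \times \overline{B_{1 - \ell}}$, then $F(k) \leq C L^{- 6} E(u)$.
\end{prop}

The error in~\eqref{eq:low2} is linear in the energy, so that the estimate is still useful for arbitrarily small momenta. We set $J_0(p) := (8 p (\pi - p))^{1/2}$ for $0 \leq p \leq \pi$.

\begin{cor}
\label{cor:lower}
For $\eps$ small and any $p$, we have
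\begin{equation}
\label{eq:bounds}
\Iax(p) \geq L \big( J_0(p) - o(1) \big), \quad \text{and} \quad I(p) \geq \frac{1}{C} \min \big\{ L |[p]|^{3/4}, L^2 |[p]| \big\}.
\end{equation}
\end{cor}

An elementary computation gives $J_1^2 \leq \frac{5}{6} J_0^2$ (see Lemma~\ref{lem:iso}). Thus a straight vortex is cheaper than any axisymmetric configuration. This leads to

\begin{prop}
\label{prop:strict}
Let $0 < p_* < \pi/2$. For $\eps$ small enough, the function $I$ is concave and less than $\Iax$ on a neighbourhood of $[p_*, \pi - p_*]$. Moreover, any $p \in [p_*, \pi - p_*]$ satisfies
\begin{equation}
\label{eq:strict}
0 < I(p) < I(s) + I(p - s), \quad \text{whenever } s \notin \pi \Z \text{ and } p - s \notin \pi \Z.
\end{equation}
\end{prop}

\begin{proof}
Set $A := 4/p_*$. By Lemma~\ref{lem:upper}, we have $I(s) \leq 3 L < A L |[s]|$ when $|[s]| \geq p_*$. By Corollary~\ref{cor:lower}, there exists $0 < p_1 < p_*/2$, depending only on $p_*$, such that $I(s) \geq A L |[s]|$ when $|[s]| \leq 2 p_1$ and $\eps$ is small. The same two results give $I < \Iax$ on $[p_1, \pi - p_1]$ for $\eps$ small. By Proposition~\ref{prop:concave}, the function $I$ is concave on this interval. Consider now the truncated function
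$$
\widetilde{I}(s) := \min \big\{ I(s), A L |[s]| \big\}.
$$
It is affine on $[0, 2 p_1]$ and on $[\pi - 2 p_1, \pi]$, and concave on $[p_1, \pi - p_1]$. These intervals overlap, so that $\widetilde{I}$ is concave on $[0, \pi]$. Its slope at $0$ is $A L$, while $\widetilde{I}(p) = \widetilde{I}(\pi - p) = I(p) < A L |[p]|$. Hence it is linear neither on $[0, p]$ nor on $[0, \pi - p]$. Lemma~\ref{lem:concave} gives
$$
I(p) = \widetilde{I}(p) < \widetilde{I}(s) + \widetilde{I}(p - s) \leq I(s) + I(p - s).
$$
Finally, $I(p)$ is positive by~\eqref{eq:bounds}.
\end{proof}

\subsection{Concentration-compactness along the axis}
\label{sub:cc}

Here $\eps$ is fixed. The only tool that we need is a way of cutting a function across a slab with small energy.

\begin{lem}
\label{lem:slab}
There exists $\delta_0 > 0$, depending on $\eps$, with the following properties. Let $u \in X$, $s \in \R$ and $\delta := E_{s, s + 1}(u)$.

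\smallskip\noindent
(i) There is a constant $\alpha$ of modulus one such that $\| u - \alpha \|_{H(s, s + 1)} \leq K (\delta^{1/2} + \delta)$.

\smallskip\noindent
(ii) If $\delta \leq \delta_0$, then $\widehat{u}$ does not vanish on $[s, s + 1]$, and $|[P]_{s', t'}(u)| \leq K \delta$ for $s \leq s' < t' \leq s + 1$.

\smallskip\noindent
(iii) If $\delta \leq \delta_0$, there exist $u^\pm \in X$ with $(u^-, u^+) = (u, \alpha)$ for $x \leq s$, with $(u^-, u^+) = (\alpha, u)$ for $x \geq s + 1$, and such that
$$
E_{s, s + 1}(u^\pm) \leq K \delta, \quad \text{and} \quad \big| [P](u) - [P](u^-) - [P](u^+) \big| \leq K \delta.
$$
\end{lem}

Summing (ii) over unit slabs, we see that $[P]$ is well-defined on $X$, and that
\begin{equation}
\label{eq:tail}
\big| [P](u) - [P]_{- R, R}(u) \big| \leq K \big( E(u) - E_{- R, R}(u) \big),
\end{equation}
as soon as $E(u) - E_{- R, R}(u) \leq \delta_0$. Statement (iii) rules out both vanishing and dichotomy, in the terminology of~\cite{Lions}.

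\begin{prop}
\label{prop:compact}
The momentum $[P]$ is continuous on $(X, d)$. If $p$ satisfies~\eqref{eq:strict}, then statement (i) in Theorem~\ref{thm:exist} holds.
\end{prop}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:exist}]
Statement (i) follows from Propositions~\ref{prop:strict} and~\ref{prop:compact}. Let $U \in \cM_\eps(p)$. For $\phi \in C_c^\infty(\R^3)$, we have
\begin{equation}
\label{eq:dP}
[P](U + \phi) = [p] + \iint \Big( \langle i \partial_x U, \phi \rangle + \frac{1}{2} \langle i \partial_x \phi, \phi \rangle \Big) \, d\nu \, dx.
\end{equation}
The derivative $\partial_x U$ is not identically zero, because $0 < E(U) < \infty$. Therefore there is a Lagrange multiplier $c$ such that
$$
i c \partial_x U + \frac{1}{\rho} \operatorname{div}(\rho \nabla U) + \frac{\rho}{\eps^2} \big( 1 - |U|^2 \big) U = 0.
$$
In view of~\eqref{eq:eta}, this is~\eqref{eq:tw}. The cubic term is subcritical in dimension three, so that $U$ is smooth.

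The function $U$ is not axisymmetric, since $I(p) < \Iax(p)$. Suppose that it has no zero in $\R \times B$. Lemma~\ref{lem:dense} provides $u \in \cD$, without zeros in $\R \times \overline{B_{1 - \ell}}$, such that $P(u) = p$ and $E(u) \leq 4 L$. The last statement of Proposition~\ref{prop:lower} gives $F(k) \leq C L^{- 5}$. By~\eqref{eq:low2} and Lemma~\ref{lem:iso}~(i), we obtain $p_* \leq C/L$, which is false for $\eps$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Otherwise, there are solutions $u_n$ with $d(u_n(0), U) \to 0$, and times $t_n$ at which all the translates of $u_n(t_n)$ are at distance at least $\delta$ from $\cM_\eps(p)$. By continuity and conservation, $E(u_n(t_n)) \to I(p)$ and $[P](u_n(t_n)) \to [p]$. This contradicts Theorem~\ref{thm:exist}~(i).
\end{proof}

\subsection{The Thomas-Fermi limit}
\label{sub:limit}

We now prove Theorem~\ref{thm:limit}. Set $\Lambda(p) := \limsup_{\eps \to 0} I_\eps(p)/L$. This function is even, $\pi$-periodic and sub-additive. By Lemma~\ref{lem:upper} and Corollary~\ref{cor:lower},
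\begin{equation}
\label{eq:Lambda}
C^{- 1} |[p]|^{3/4} \leq \Lambda(p) \leq J(p) \leq J_1(p).
\end{equation}
In particular, it tends to $0$ at $0$, and so it is continuous.

Fix $0 < p < \pi$ and a sequence $\eps \to 0$. By Lemma~\ref{lem:dense}, we can choose $u_\eps \in \cD$ with
$$
P(u_\eps) = p, \quad E(u_\eps) \leq I_\eps(p) + \eps, \quad \text{and} \quad \int \big| \omega(u_\eps) - \omega(U_\eps) \big| \, d\nu \leq \eps.
$$
Let $q_\eps$ be given by~\eqref{eq:q}, so that $\nabla q_\eps = \omega(u_\eps)$, and let $k_\eps$ be given by Proposition~\ref{prop:lower}. The numbers $F(k_\eps)$ are bounded, and $\pi \int k_\eps \, d\nu_0 \to p$. By Lemma~\ref{lem:iso}~(i), a subsequence of $k_\eps$ converges in $L^1(\nu_0)$ to an integer-valued function $k$. Along this subsequence, \eqref{eq:low1} and~\eqref{eq:low2} give
$$
\pi \int k \, d\nu_0 = p, \quad F(k) \leq \liminf \frac{I_\eps(p)}{L}, \quad \text{and} \quad \omega(U_\eps) \to \pi \nabla k \ \text{ in the sense of distributions on } B.
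$$
For $m \in \Z$, set $p_m := \pi \nu_0(\{ k > m \})$. We have $\sum_{m \geq 0} p_m - \sum_{m < 0} (\pi - p_m) = p$. The coarea formula and the properties of $\Lambda$ yield
\begin{equation}
\label{eq:chain}
F(k) = \sum_m \pi \Per(\{ k > m \}) \geq \sum_m J(p_m) \geq \sum_m \Lambda(p_m) \geq \Lambda(p).
\end{equation}
Since the initial sequence was arbitrary, $I_\eps(p)/L$ converges to $\Lambda(p)$, and equality holds throughout~\eqref{eq:chain}.

By Proposition~\ref{prop:strict}, the limit $\Lambda$ is concave on $[0, \pi]$. By~\eqref{eq:Lambda}, it is not linear near $0$, so that it is strictly sub-additive by Lemma~\ref{lem:concave}. Hence exactly one of the numbers $p_m$ lies in $(0, \pi)$. As $\pi \int k \, d\nu_0 \in (0, \pi)$, this means that $k = 1_\Omega$ for a set $\Omega$, and that $\pi \Per(\Omega) = J(p) = \Lambda(p)$. The case $p = \pi/2$ is covered by Lemma~\ref{lem:iso}~(ii).

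It remains to study the speed. Choose $\phi$ for which the linear term in~\eqref{eq:dP} equals $1$. Using $U_\eps + t \phi$ as a competitor, we get $I_\eps(p + t) \leq I_\eps(p) + c_\eps t + O(t^2)$ as $t \to 0$. Thus $c_\eps$ is a supergradient at $p$ of the function $I_\eps$, which is concave on a fixed neighbourhood of $p$. The limit points of $c_\eps/L$ are therefore supergradients of $J$. For $p \neq \pi/2$, they are non-zero because $J(p) \leq J_1(p) < 8/3 = J(\pi/2)$. \qed

\section{Estimates for the minimizing energy}
\label{sec:energy}

\subsection{Proof of Lemma~\ref{lem:basic}}

Periodicity holds by definition, and complex conjugation changes the sign of the momentum. Two functions of $\cD$ can be translated in $x$ and glued, in such a way that their energies and momenta add up. With Lemma~\ref{lem:dense}, this gives sub-additivity.

Next, fix an axisymmetric function $v \in C_c^\infty(\R^3)$ with $P(1 + v) = 1$. For $0 \leq t \leq 2$, we have
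\begin{equation}
\label{eq:bump}
P(1 + t v) = t^2, \quad P(1 + t \overline{v}) = - t^2, \quad \text{and} \quad E(1 + t v) = E(1 + t \overline{v}) \leq K t^2.
\end{equation}
Hence $I(p) \leq \Iax(p) \leq K |[p]|$. Lipschitz continuity follows by sub-additivity. \qed

\subsection{Proof of Lemma~\ref{lem:osc}}

An integration by parts in $x$ gives
$$
g(\theta + t) - g(\theta) = \frac{1}{2} \iint \big\langle i \partial_x (u^{\theta + t} + u^\theta), u^{\theta + t} - u^\theta \big\rangle \, d\nu \, dx.
$$
Set $u_t(x, y) := u(x, e^{i t} y)$. By the Cauchy-Schwarz inequality,
$$
\frac{1}{2 \pi} \int_0^{2 \pi} |g(\theta + t) - g(\theta)| \, d\theta \leq \| \partial_x u \| \, \| u_t - u \|.
$$
Where $|y| \leq R$, we bound $u_t - u$ by means of the angular derivative. Where $|y| > R$, we use the fact that $\widehat{u}$ is invariant under rotations. This gives
$$
\| u_t - u \|^2 \leq t^2 R^2 \| \nabla_y u \|^2 + 4 R^{- 2} \big\| |y| (u - \widehat{u}) \big\|^2.
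$$
By Lemma~\ref{lem:weighted}, the last norm is at most $K \| \nabla_y u \|$. The choice $R^2 = 1/t$ concludes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}

Given a $1$-Lipschitz function $D : \R^2 \to \R$, consider
$$
u(x, y) := \frac{x + i D(y)}{(x^2 + D(y)^2 + \eps^2)^{1/2}}.
$$
Write $N := x^2 + D^2 + \eps^2$. We compute
$$
|\nabla u|^2 \leq \frac{1}{N} + \frac{\eps^4}{N^3}, \quad 1 - |u|^2 = \frac{\eps^2}{N}, \quad \text{and} \quad \langle i \partial_x u, u \rangle = \frac{D}{N}.
$$
Moreover, $\widehat{u}(x) \to \pm 1$ as $x \to \pm \infty$. Integrating in $x$, we find that $u \in X$, with
\begin{equation}
\label{eq:testE}
E(u) \leq \int \Big( \frac{\pi}{2 (D^2 + \eps^2)^{1/2}} + \frac{C \eps^2}{(D^2 + \eps^2)^{3/2}} \Big) \, d\nu,
\end{equation}
and
\begin{equation}
\label{eq:testP}
[P](u) = \frac{\pi}{2} + \frac{\pi}{2} \int \frac{D}{(D^2 + \eps^2)^{1/2}} \, d\nu \quad \text{modulo } \pi.
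\end{equation}

We first take $D = y_1 - t$. By Lemma~\ref{lem:ground}, the image of $\nu$ under $y \mapsto y_1$ has a density which converges, uniformly and in $L^1$, to $\mu(s) := \frac{8}{3 \pi} (1 - s^2)_+^{3/2}$. Since $\int_{- 1}^1 (s^2 + \eps^2)^{- 1/2} \, ds = 2 L + O(1)$, we deduce from~\eqref{eq:testE} that $E(u) \leq L (\pi \mu(t) + o(1))$. The right-hand side of~\eqref{eq:testP} is equal to $\pi \int_t^\infty \mu + o(1)$. It depends continuously on $t$, and it takes all the values in $(0, \pi)$ as $t$ ranges over $\R$. The first statement follows from~\eqref{eq:chord} and the continuity of $J_1$.

We next let $D$ be the signed distance to the boundary of a smooth bounded open set $\Omega' \subset \R^2$, positive inside. Near $0$, the image of $\nu$ under $D$ has a density which converges uniformly to a continuous function, whose value at $0$ is $\Per(\Omega')$. As $\eps \to 0$, we obtain $\limsup E(u)/L \leq \pi \Per(\Omega')$ and $[P](u) \to [\pi \nu_0(\Omega')]$. By sub-additivity and the first statement,
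$$
\limsup_{\eps \to 0} \frac{I_\eps(p)}{L} \leq \pi \Per(\Omega') + J_1 \big( p - \pi \nu_0(\Omega') \big).
$$
Finally, let $\Omega \subset B$ satisfy $\pi \nu_0(\Omega) = p$ and $\Per(\Omega) < \infty$. For $a < 1$, the set $a^{- 1} \Omega$ has finite Euclidean perimeter in a neighbourhood of $\overline{B}$, and $\Per(a^{- 1} \Omega) \leq a^{- 1} \Per(\Omega)$. Smoothing these sets and letting $a \to 1$, we find smooth sets $\Omega'_n$ such that $\nu_0(\Omega'_n) \to \nu_0(\Omega)$ and $\limsup \Per(\Omega'_n) \leq \Per(\Omega)$. This proves the second statement. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

We shall use the following form of the ball construction. It is~\cite[Theorem 4.1]{SanSer}, with $\alpha = 1/2$ and without magnetic field.

\begin{thm*}
There are universal constants $\kappa_0, C > 0$ with the following property. Let $\kappa < \kappa_0$ and $C \kappa^{1/4} < r < 1$. Let $O \subset \R^2$ be open, and let $v$ satisfy
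$$
G := \int_O \Big( \frac{1}{2} |\nabla v|^2 + \frac{1}{4 \kappa^2} (1 - |v|^2)^2 \Big) \leq \kappa^{- 1/2}.
$$
Then the zeros of $v$ in $O_\kappa := \{ \dist(\cdot, \partial O) > \kappa \}$ are covered by finitely many disjoint closed discs, whose radii sum to $r$. Let $N$ be the sum of the absolute values of the degrees of $v$ around those discs which are contained in $O_\kappa$. Then $N \leq C G/|\log \kappa|$ and, if $N \neq 0$,
$$
G \geq \pi N \Big( \log \frac{r}{N \kappa} - C \Big).
$$
\end{thm*}

We write $E = E(u)$, and we introduce the energy of a line,
$$
e(y) := \int_\R \Big( \frac{1}{2} |\nabla u|^2 + \frac{\rho}{4 \eps^2} (1 - |u|^2)^2 \Big) \, dx,
$$
so that $E = \int e \, d\nu$. Since $\nabla q = \omega(u)$, we have $|\nabla q| \leq e$. By Lemma~\ref{lem:ground}, $\rho \geq \ell$ on $B_{1 - \ell}$. On this disc, we thus have $\rho/\eps^2 \geq 1/\kappa^2$, where $\kappa := \eps L$. Let $\overline{q}$ be the Lebesgue mean of $q$ on $B_{1 - \ell}$. Using the Sobolev-Poincar\'e inequality, we obtain
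\begin{equation}
\label{eq:rough}
\int_{B_{1 - \ell}} e \leq C L^2 E, \quad \text{and} \quad \| q - \overline{q} \|_{L^2(B_{1 - \ell})} \leq C L^2 E.
\end{equation}
We say that a point $y \in B_{1 - \ell}$ is \emph{good} if $e(y) \leq L^{100}$. The proof has five steps.

\begin{step}
At a good point $y$, the function $u(\cdot, y)$ does not vanish. If $- n(y)$ denotes its winding number, then
\begin{equation}
\label{eq:quant}
|q(y) - \pi n(y)| \leq C \kappa \, e(y).
\end{equation}
\end{step}

By the Young inequality, $\int_\R |1 - |u|^2| \, |\partial_x u| \, dx \leq \sqrt{2} \, \kappa \, e(y)$. It follows that $\sup_x (1 - |u|)^2 \leq C \kappa L^{100}$, so that $|u| \geq 1/2$ on the line. Writing $u = |u| e^{i \varphi}$, we have
$$
q(y) = \pi n(y) + \frac{1}{2} \int_\R (1 - |u|^2) \partial_x \varphi \, dx,
$$
and~\eqref{eq:quant} follows.

\begin{step}
Let $y$ and $y'$ be good points, and let $S$ be the integral of $e$ along the segment $[y, y']$. If $S \leq L^{100}$, then
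\begin{equation}
\label{eq:jump}
\pi |n(y) - n(y')| \leq (1 + o(1)) \frac{S}{L}.
\end{equation}
\end{step}

We may assume that $n(y) \neq n(y')$. Write $y' = y + b \xi$, with $b > 0$ and $|\xi| = 1$, and set $v(x, t) := u(x, y + t \xi)$ for $0 \leq t \leq b$. Let $\tau := L^{- 100}$. We extend $v$ to $- \tau \leq t \leq b + \tau$ by making it independent of $t$ for $t \leq 0$ and for $t \geq b$. Let $O := (- R, R) \times (- \tau, b + \tau)$, where $R$ is such that $v = 1$ for $|x| \geq R - 1$. As the two points are good, we have $G \leq S + 2$, and the zeros of $v$ are at distance at least $\tau$ from $\partial O$.

We apply the ball construction with $r = \tau/4$. The discs which contain a zero lie in $O_\kappa$. Their degrees add up to the degree of $v$ on $\partial O$, which is $\pm (n(y) - n(y'))$. Hence $|n(y) - n(y')| \leq N \leq C L^{100}$, and
$$
S + 2 \geq \pi |n(y) - n(y')| \, (L - C \log L).
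$$
In particular $S \geq L$, and~\eqref{eq:jump} follows.

\begin{step}
Let $\sigma := L^{- 4}$. Let $\phi \geq 0$ be a standard radial mollifier supported in $B_\sigma$, and set $f := \phi * q$. On $B_\lambda$, we have
\begin{equation}
\label{eq:gradf}
|\nabla f| \leq \frac{1 + o(1)}{L} \, \phi * e + C L^{- 6} E.
\end{equation}
\end{step}

Fix a unit vector $\xi$, and let $h := L^{- 20}$. For $y \in B_{1 - 2 \ell}$, set $e_\xi(y) := \int_0^1 e(y + t h \xi) \, dt$. Let $Z$ be the set of points of this disc at which one of the numbers $e(y)$, $e(y + h \xi)$, $e_\xi(y)$ exceeds $L^{100}$. By~\eqref{eq:rough}, we have $|Z| \leq C L^{- 98} E \leq C L^{- 96}$, and then
$$
\int_Z |q(y + h \xi) - q(y)| \, dy \leq C |Z|^{1/2} L^2 E \leq C L^{- 46} E.
$$
Outside $Z$, we apply~\eqref{eq:quant} and~\eqref{eq:jump}, with $S = h e_\xi(y)$. Altogether, on $B_{1 - 2 \ell}$,
\begin{equation}
\label{eq:diff}
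\frac{|q(\cdot + h \xi) - q|}{h} \leq \frac{1 + o(1)}{L} \, e_\xi + R_\xi, \quad \text{with} \quad \| R_\xi \|_{L^1(B_{1 - 2 \ell})} \leq C L^{- 26} E.
\end{equation}
On $B_\lambda$, we have $|\phi * R_\xi| \leq C \sigma^{- 2} L^{- 26} E = C L^{- 18} E$. On $B_{1 - 2 \ell}$, we deduce from~\eqref{eq:rough} that
$$
|\nabla^2 f| + |\nabla (\phi * e)| \leq C \sigma^{- 3} L^2 E = C L^{14} E.
$$
We now convolve~\eqref{eq:diff} with $\phi$. We may replace the difference quotient of $f$ by $\partial_\xi f$, and $\phi * e_\xi$ by $\phi * e$, at the cost of an error $C h L^{14} E = C L^{- 6} E$. Since $\xi$ is arbitrary, this proves~\eqref{eq:gradf}.

If $u$ has no zero in $\R \times \overline{B_{1 - \ell}}$, then $n$ takes the same value at all the good points. In this case, the first term on the right-hand sides of~\eqref{eq:diff} and~\eqref{eq:gradf} can be omitted.

\begin{step}
Construction of $k$.
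\end{step}

Let $\nu_\lambda$ be the image of $\nu_0$ under $y \mapsto \lambda y$. Its density $m_\lambda$ is supported in $\overline{B_\lambda}$, where $m_\lambda \leq \lambda^{- 2} m_0$ and $m_0 \geq \ell$. Since $\sigma = \ell^2$, Lemma~\ref{lem:ground} gives
$$
m_\lambda(y) \leq (1 + o(1)) \frac{\rho(y')}{M}, \quad \text{whenever } |y - y'| \leq \sigma.
$$
From~\eqref{eq:gradf} and the inequality $|\nabla q| \leq e$, we deduce that
\begin{equation}
\label{eq:f}
\int |\nabla f| \, d\nu_\lambda \leq (1 + o(1)) \frac{E}{L}, \quad \text{and} \quad \int |f - q| \, d\nu_\lambda \leq C L^{- 4} E.
\end{equation}
The points of $B_{1 - \ell}$ which are not good form a set of measure at most $C L^{- 98} E$. Together with~\eqref{eq:quant}, \eqref{eq:rough} and~\eqref{eq:f}, this yields
\begin{equation}
\label{eq:distf}
\int \dist(f, \pi \Z) \, d\nu_\lambda \leq C L^{- 4} E.
\end{equation}

For $0 < s < \pi$ and $y \in B$, let $k_s(y)$ be the integer part of $(f(\lambda y) + s)/\pi$. By the coarea formula,
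$$
\frac{1}{\pi} \int_0^\pi F(k_s) \, ds = \lambda \int |\nabla f| \, d\nu_\lambda.
$$
We can therefore choose $s \in (1/L, \pi - 1/L)$ such that $k := k_s$ lies in $BV(B)$ and satisfies $F(k) \leq (1 + o(1)) \int |\nabla f| \, d\nu_\lambda$. This gives~\eqref{eq:low1}, as well as the bound $F(k) \leq C L^{- 6} E$ in the absence of zeros. When $u$ is axisymmetric, the functions $q$, $f$ and $k$ are radial.

By the choice of $s$, we also have $|f(\lambda y) - \pi k(y)| \leq \pi L \dist(f(\lambda y), \pi \Z)$. In view of~\eqref{eq:f} and~\eqref{eq:distf}, we arrive at
$$
\int |q(\lambda y) - \pi k(y)| \, d\nu_0(y) \leq C L^{- 3} E.
$$
Estimate~\eqref{eq:low2} is then a consequence of the last step, which takes care of the region of low density.

\begin{step}
We have $|P(u) - \int q \, d\nu_\lambda| \leq C \ell E$.
\end{step}

Let $Q(r)$ be the mean value of $q$ on the circle of radius $r$, and set $T(r) := (\nu - \nu_\lambda)(\{ |y| > r \})$. Both $\nu$ and $\nu_\lambda$ are radial probability measures, so that
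$$
P(u) - \int q \, d\nu_\lambda = \int_0^\infty T(r) Q'(r) \, dr.
$$
Since $|\nabla q| \leq e$, it suffices to show that $|T(r)| \leq C \ell r \rho(r)$. For $r \geq \lambda$, this is~\eqref{eq:gtail}. For $r \leq \lambda$, Lemma~\ref{lem:ground} gives $\rho(r) \geq (1 - r^2)/2 \geq \ell$, and
$$
|T(r)| \leq (1 - r^2)^2 - \Big( 1 - \frac{r^2}{\lambda^2} \Big)^2 + C \eps^{1/3} r^2 \leq C \ell r^2 (1 - r^2).
$$
The proof of Proposition~\ref{prop:lower} is complete. \qed

\subsection{Proof of Corollary~\ref{cor:lower}}

Since $J_0 < 5$, it is enough for the first inequality to consider an axisymmetric function $u \in \cD$ with $P(u) = p$ and $E(u) \leq 5 L$. Proposition~\ref{prop:lower} gives a radial function $k$ such that $|p - \pi \int k \, d\nu_0| \leq C/L$. By Lemma~\ref{lem:iso}~(iii), we have $F(k) \geq J_0(p) - o(1)$, and we conclude by~\eqref{eq:low1}.

For the second one, we know from Lemma~\ref{lem:upper} that $I(p) \leq 3 L$. We apply Proposition~\ref{prop:lower} and Lemma~\ref{lem:iso}~(i) along a minimizing sequence in $\cD$. This gives
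$$
|[p]| \leq C \Big( \frac{I(p)}{L} \Big)^{4/3} + C \frac{I(p)}{L^2}.
$$
One of the two terms on the right is at least $|[p]|/2$, which is the desired inequality. \qed

\section{Cutting and compactness in the energy space}
\label{sec:compact}

Throughout this section, the number $\eps$ is fixed.

\subsection{Proof of Lemma~\ref{lem:slab}}

All the norms are taken on the slab $s < x < s + 1$. Let $\alpha_0$ be the mean value of $u$ on this slab, and let $w_0 := u - \alpha_0$. By Lemma~\ref{lem:weighted}, we have $\| w_0 \|_H \leq K \delta^{1/2}$. We multiply by $\eta$ the identity
$$
1 - |\alpha_0|^2 = 1 - |u|^2 + 2 \langle \alpha_0, w_0 \rangle + |w_0|^2,
$$
and take $L^2$ norms. Using Lemma~\ref{lem:weighted} again, we get $|1 - |\alpha_0|^2| \leq K ((1 + |\alpha_0|) \delta^{1/2} + \delta)$. Dividing by $1 + |\alpha_0|$, we obtain (i), with $\alpha$ a point of the unit circle closest to $\alpha_0$.

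For (ii), we may assume that $\alpha = 1$, and write $u = 1 + w$. We have $\sup |\widehat{w}| \leq K \| w \|_H \leq 1/2$ when $\delta_0$ is small. With the principal value of the argument,
$$
[P]_{s', t'}(u) = \frac{1}{2} \int_{s'}^{t'} \int \langle i \partial_x w, w \rangle \, d\nu \, dx + \frac{1}{2} \Big[ \arg(1 + \widehat{w}) - \operatorname{Im} \widehat{w} \Big]_{s'}^{t'}.
$$
Both terms are bounded by $K \| w \|_H^2 \leq K \delta$.

For (iii), we set $u^- := \alpha + (s + 1 - x)(u - \alpha)$ and $u^+ := \alpha + (x - s)(u - \alpha)$ in the slab. Then $\| u^\pm - \alpha \|_H \leq K \delta^{1/2}$. This gives $E_{s, s + 1}(u^\pm) \leq K \delta$ by Lemma~\ref{lem:weighted}, and $|[P]_{s, s + 1}(u^\pm)| \leq K \delta$ by the proof of (ii). The contributions of the regions $x \leq s$ and $x \geq s + 1$ to $[P](u) - [P](u^-) - [P](u^+)$ cancel, and the result follows. \qed

\subsection{Proof of Lemma~\ref{lem:dense}}

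We cut $u$ near $x = \pm R$ by means of Lemma~\ref{lem:slab}~(iii), and keep the middle part. This gives a function $v$ which is equal to constants $e^{i \theta_\pm}$ for $\pm x \geq R + 1$. As $R \to \infty$, we have $E(v) \to E(u)$, $\| \nabla v - \nabla u \| \to 0$ and $[P](v) \to [p]$. We choose the real numbers $\theta_\pm$ in such a way that
\begin{equation}
\label{eq:lift}
\frac{1}{2} \iint \langle i \partial_x v, v \rangle \, d\nu \, dx + \frac{1}{2} (\theta_+ - \theta_-) \to p.
\end{equation}
Next, we replace the two constants by $e^{i \varphi(x)}$, where $\varphi$ goes linearly from $\theta_\pm$ to $0$ over an interval of length $T$, and vanishes beyond. The additional energy tends to $0$ as $T \to \infty$. The new function $\widetilde{v}$ equals $1$ for large $|x|$, and $\frac{1}{2} \iint \langle i \partial_x \widetilde{v}, \widetilde{v} \rangle \, d\nu \, dx$ is the left-hand side of~\eqref{eq:lift}.

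We then cut off $\widetilde{v} - 1$ for large $|y|$, and mollify. These operations converge in the space $H$ of a bounded slab, on which energy and momentum are continuous. The remaining small error on the momentum is removed by gluing far away one of the functions in~\eqref{eq:bump}. With radial cut-offs and mollifiers, every step preserves axial symmetry.

Assume finally that $\eta u$ is a smooth solution to~\eqref{eq:tw}. By Lemma~\ref{lem:slab}~(i) and interior elliptic estimates, $u - \alpha$ tends uniformly to $0$ on $[s, s + 1] \times \overline{B}$ as $|s| \to \infty$. Hence the first cut creates no zero in $\R \times \overline{B}$. Neither does the change of phase. The later modifications are uniformly small on $\R \times \overline{B_r}$, which proves the last statement. \qed

\subsection{Proof of Proposition~\ref{prop:compact}}

We start with an observation. Assume that $u_n \rightharpoonup u$ in every space $H(- R, R)$, and that the energies are bounded and tight, in the sense that
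\begin{equation}
\label{eq:tight}
\lim_{R \to \infty} \, \limsup_{n \to \infty} \big( E(u_n) - E_{- R, R}(u_n) \big) = 0.
\end{equation}
Then $u \in X$, by lower semi-continuity. On each bounded slab, $u_n \to u$ in $L^2(dx \, d\nu)$ by Lemma~\ref{lem:weighted}, and $\widehat{u}_n \to \widehat{u}$ uniformly. Hence $[P]_{- R, R}(u_n) \to [P]_{- R, R}(u)$ for large $R$. By~\eqref{eq:tail}, we conclude that $[P](u_n) \to [P](u)$. These assumptions hold when $d(u_n, u) \to 0$, so that $[P]$ is continuous.

Now let $E(u_n) \to I(p)$ and $[P](u_n) \to [p]$. We translate $u_n$ so that half of its energy lies in $\{ x < 0 \}$. Suppose that~\eqref{eq:tight} fails. Along a subsequence, there exist $\beta > 0$ and integers $R_n \to \infty$ such that, for instance, $E_{R_n, \infty}(u_n) \geq \beta$. One of the unit slabs between $0$ and $R_n$ has energy at most $E(u_n)/R_n$. Cutting there, we obtain functions $u_n^\pm$ such that, up to a further subsequence,
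$$
E(u_n^\pm) \to E^\pm > 0, \quad [P](u_n^\pm) \to [p^\pm], \quad E^- + E^+ = I(p), \quad [p^- + p^+] = [p].
$$
By the continuity of $I$, we have $E^\pm \geq I(p^\pm)$. In view of~\eqref{eq:strict}, one of the numbers $p^\pm$ belongs to $\pi \Z$, say $p^-$. But then $E^+ \geq I(p)$, which contradicts $E^- > 0$. This proves~\eqref{eq:tight}.

By Lemma~\ref{lem:slab}~(i), the sequence is bounded in every space $H(- R, R)$. A subsequence converges weakly to a function $U$, with $E(U) \leq I(p)$. By the initial observation, $[P](U) = [p]$, so that $U$ is a minimizer. Since the energies converge, the weak convergences of $\nabla u_n$ and of $\eta (1 - |u_n|^2)$ in $L^2(dx \, d\nu)$ are strong. Therefore $d(u_n, U) \to 0$. \qed

\appendix

\section{The ground state and the weighted spaces}

We use the following facts from~\cite[Section 2]{IgnMil}, after an obvious scaling. For $0 < \eps < 1/2$, the function $\eta$ is smooth and bounded, and it decays at infinity. It is the unique positive minimizer of
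$$
\int_{\R^2} \Big( \frac{1}{2} |\nabla \eta|^2 + \frac{|y|^2 - 1}{2 \eps^2} \eta^2 + \frac{1}{4 \eps^2} \eta^4 \Big).
$$
For $\eps$ small, it satisfies $|\eta - (1 - |y|^2)^{1/2}| \leq C \eps^{1/3}$ when $|y| \leq 1 - C \eps^{1/3}$. Schwarz symmetrization does not increase the functional above, so that $\eta$ is radial and non-increasing.

\begin{lem}
\label{lem:ground}
Let $\eps$ be small and $\ell = L^{- 2}$. We have
$$
\big| \rho - (1 - |y|^2)_+ \big| + \Big| \frac{\rho}{M} - m_0 \Big| \leq C \eps^{1/3} e^{- |y|},
$$
and
\begin{equation}
\label{eq:gtail}
\nu(\{ |y| > r \}) \leq C \ell r \rho(r), \quad \text{for } r \geq 1 - 3 \ell.
\end{equation}
\end{lem}

\begin{proof}
By monotonicity, $|\rho - (1 - |y|^2)_+| \leq C \eps^{1/3}$ on $\R^2$. For $|y| \geq 1 + \ell$, equation~\eqref{eq:eta} gives $\Delta \eta \geq 2 \ell \eps^{- 2} \eta \geq \ell^{- 2} \eta$. By the maximum principle,
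$$
\eta(s) \leq \eta(r) e^{- (s - r)/\ell}, \quad \text{for } s \geq r \geq 1 + \ell.
$$
This proves the first estimate, since it implies that $M = \pi/2 + O(\eps^{1/3})$. It also proves~\eqref{eq:gtail} for $r \geq 1 + \ell$. For the other values of $r$, we use in addition that $\rho \leq \rho(r)$ on $[r, 1 + \ell]$.
\end{proof}

\begin{lem}
\label{lem:weighted}
On a bounded slab, the space $H(s, t)$ embeds compactly into $L^2(dx \, d\nu)$. On a unit slab, we have $\| \eta |w|^2 \| \leq K \| w \|_H^2$, as well as $\| w \|_H \leq K \| \nabla w \|$ when $w$ has mean zero. Moreover, for a function $w$ on $\R^2$,
$$
\int |y|^2 \Big| w - \int w \, d\nu \Big|^2 \, d\nu \leq K \int |\nabla w|^2 \, d\nu.
$$
\end{lem}

\begin{proof}
Let $w$ be smooth with bounded support, and set $W := \eta w$. On a slab, or on $\R^2$, an integration by parts in $y$ and~\eqref{eq:eta} give
$$
\int \rho |\nabla w|^2 = \int \Big( |\nabla W|^2 + \frac{|y|^2 - 1 + \rho}{\eps^2} |W|^2 \Big).
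$$
By density, the weighted $H^1$ norm of $w$ is equivalent to $\| W \|_{H^1} + \| \, |y| W \|_{L^2}$. The compact embedding and the $L^4$ bound now follow from the Rellich and Sobolev theorems. The two Poincar\'e inequalities follow from the compact embedding by the usual contradiction argument.
\end{proof}

\section{Concave functions and isoperimetric inequalities}

The first lemma is a version of the criterion for strict sub-additivity used in~\cite{dLGS2}.

\begin{lem}
\label{lem:concave}
Let $f$ be even, $\pi$-periodic and concave on $[0, \pi]$, with $f(0) = 0$. Then $f$ is sub-additive. If $0 < p < \pi$, and if $f$ is linear neither on $[0, p]$ nor on $[0, \pi - p]$, then $f(p) < f(s) + f(p - s)$ whenever $s, p - s \notin \pi \Z$.
\end{lem}

\begin{proof}
Since $f \geq 0$, it suffices to consider $0 < p < \pi$ and $s, p - s \notin \pi \Z$. Let $s_1, s_2 \in (0, \pi)$ represent $s$ and $p - s$. Their sum is $p$ or $p + \pi$. In the second case, we replace $(s_1, s_2, p)$ by $(\pi - s_1, \pi - s_2, \pi - p)$, which does not change the values of $f$. We may thus assume that $s_1 + s_2 = p$. By concavity, $f(s_i) \geq s_i f(p)/p$, with equality only if $f$ is linear on $[0, p]$. It remains to add these two inequalities.
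\end{proof}

\begin{lem}
\label{lem:iso}
(i) If $k$ is integer-valued and $F(k) < \infty$, then $k \in L^1(\nu_0)$ and
$$
\Big| \Big[ \pi \int k \, d\nu_0 \Big] \Big| \leq C F(k)^{4/3}.
$$
A sequence for which $F(k_n)$ and $\int k_n \, d\nu_0$ are bounded is relatively compact in $L^1(\nu_0)$.

\smallskip\noindent
(ii) We have $J(\pi/2) = 8/3$, and the minimizers are the half-discs.

\smallskip\noindent
(iii) If $k \in BV(B, \Z)$ is bounded and radial, then $F(k) \geq J_0(\pi \int k \, d\nu_0)$.

\smallskip\noindent
(iv) We have $J_1^2 \leq \frac{5}{6} J_0^2$.
\end{lem}

\begin{proof}
The measure $\nu_0$ is the projection onto $\R^2$ of the normalized Lebesgue measure on the unit ball of $\R^4$. We can thus view $k$ as a function on this ball, whose total variation is a fixed multiple of $F(k)$. The Rellich theorem for $BV$ functions gives the compactness in (i). If the integer $n$ is a median of $k$, the Sobolev-Poincar\'e inequality in dimension four gives
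$$
\int |k - n| \, d\nu_0 \leq \int |k - n|^{4/3} \, d\nu_0 \leq C F(k)^{4/3},
$$
which completes the proof of (i). Among the subsets of a Euclidean ball with half of its volume, the half-balls are the only minimizers of the relative perimeter (see~\cite{BokSpe, Ros}). Together with~\eqref{eq:chord}, this gives (ii).

For a disc, we have $\pi \Per(B_r) = 4 \pi r (1 - r^2)$ and $\nu_0(B_r) = r^2 (2 - r^2)$. Hence
$$
J_0 \big( \pi \nu_0(B_r) \big) = \pi r (1 - r^2) \big( 8 (2 - r^2) \big)^{1/2} \leq \pi \Per(B_r).
$$
A radial function $k$ can be written as $n_0 + \sum_i n_i 1_{B_{r_i}}$, with integer coefficients, and then $F(k) = \sum_i |n_i| \, \pi \Per(B_{r_i})$. The function $J_0$ is continuous, and it is sub-additive by Lemma~\ref{lem:concave}. This proves (iii).

For (iv), we may assume by symmetry that $0 < p \leq \pi/2$, so that $t \geq 0$ in~\eqref{eq:chord}. Then
$$
p \geq \frac{8}{3} \int_t^1 s (1 - s^2)^{3/2} \, ds = \frac{8}{15} (1 - t^2)^{5/2}.
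$$
It follows that $J_1(p)^2 = \frac{64}{9} (1 - t^2)^3 \leq \frac{40}{3} \min \{ p, 1 \}$. On the other hand, $J_0(p)^2 = 8 p (\pi - p) \geq 16 \min \{ p, 1 \}$.
\end{proof}

\end{document}
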